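\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Sym}{\mathrm{Sym}\,}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{assumption*}{Assumption}

\title[Diffusivity from unlabelled snapshots]{Estimating a diffusivity from unlabelled snapshots: minimax rates and the exact saturation of information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A system of $n$ indistinguishable particles diffuses on the $d$-dimensional torus and is photographed $N+1$ times at intervals of length $D$. We determine how much these frames reveal about the diffusivity. For an $s$-smooth diffusivity, the minimax $L^2$-rate is $(N\min(n,D^{-d/2}))^{-s/(2s+d)}$ in a high-frequency regime, and the lower bound holds for all $n$ and $N$. For a constant diffusivity $\theta$, the Fisher information about $\log\theta$ in two frames is asymptotic to
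$$\tfrac{d(d+2)}{16}\big(2\zeta(\tfrac d2+1)-\zeta(\tfrac d2+2)\big)(8\pi\theta D)^{-d/2}$$
whenever $D\to0$ and $nD^{d/2}\to\infty$. An estimator based on the Fourier modes of the frames is then efficient. The lower bound follows from a dimension-free inequality for reversible diffusions, which bounds the Fisher information about the diffusion matrix by a drop in mutual information. It also applies to interacting particles.

\medskip
\noindent\textit{MSC2020 subject classifications}: 62G05, 62M05, 62B10, 60J60.

\noindent\textit{Keywords}: unlabelled data, particle tracking, broken random samples, Fisher information, minimax rates, Whittle likelihood.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The diffusivity of a medium is often measured by filming tracer particles suspended in it. In the simplest model, $n$ independent tracers move on $\T^d=\R^d/\Z^d$ according to
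\begin{equation}\label{eq:sde}
dX^i_t=\nabla f(X^i_t)\,dt+\sqrt{2f(X^i_t)}\,dB^i_t,\qquad i=1,\dots,n,
\end{equation}
where $f>0$ is unknown. They start from their invariant law, which is uniform. A camera records positions but not identities, so the data are the \emph{frames}
\begin{equation}\label{eq:data}
\mu_j=\sum_{i=1}^n\delta_{X^i_{jD}},\qquad j=0,\dots,N .
\end{equation}
The law of a single frame does not depend on $f$.

Between two frames a particle travels a distance of order $\sqrt D$. If $nD^{d/2}$ is small, most particles can be followed from one frame to the next. If it is large, each particle has many plausible successors, and adding particles brings more increments but also more ambiguity. The problem is to find the precision with which $f$ can then be estimated, and to decide whether a sum over all matchings is needed to attain it.

We show that, for the minimax rate, the frames are worth
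\begin{equation}\label{eq:m}
m=\min(n,D^{-d/2})
\end{equation}
tracked particles. For a constant diffusivity we compute the exact level at which the information saturates. We also show that a quadratic statistic of the frames extracts all of this information once $nD^{d/2}$ tends to infinity, however slowly.

The main difficulty is to bound the information from above. The likelihood is a permanent, and one cannot pass to continuous paths, since path laws with different diffusivities are mutually singular. We use two arguments.
\begin{itemize}
\item[(i)] For a variable diffusivity, we split the interval between two frames at its midpoint. The effect of perturbing $f$ during the second half is controlled by the entropy dissipated during that half. Reversibility gives the same bound for the first half.
\item[(ii)] For the exact constant, we use the fact that exchanging the endpoints of two particles leaves the frames unchanged. This produces many statistics with zero conditional mean given the frames. We subtract them from the score of the labelled data.
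\end{itemize}

We now describe earlier work. For one tracked particle, the high-frequency minimax rate $N^{-s/(2s+d)}$ was found in \cite{H99} for $d=1$ and by Hoffmann and Ray \cite{HR} in general dimension. Our estimator uses the regression formulation and the comparison of empirical and $L^2$-norms of \cite{CGR,HR}. Chertkov et al.\ \cite{CKKVZ} formulated the estimation of a diffusion constant from two unlabelled frames. They approximated the permanent by belief propagation and studied numerically how precision is lost as the matching becomes ambiguous. Hammer, H\"opfner and Berg \cite{HHB} obtain nonparametric rates for a diffusion coefficient when identities can be reconstructed. Methods that avoid tracking are common in microscopy \cite{CT,SS}, and particle counts are treated in \cite{GJ}. Wei and Lu \cite{WL}, who estimate potentials, ask for minimax rates with unlabelled snapshots and for their comparison with labelled rates. We answer this question for the diffusivity.

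Two consecutive frames form a broken random sample in the sense of DeGroot and Goel \cite{DG}. Bai and Hsing \cite{BH} and Jiao, Wu and Xu \cite{JWX} determine when dependence in such a sample can be detected. We use their second moment formula, and our quadratic statistic is related to the spectral tests of \cite{JWX}. Bi, Schmitzer and Stier \cite{BSS} study a parametric pseudo-likelihood estimator. To our knowledge, no sharp lower bound for the diffusivity was known when $D\to0$ and tracking is impossible.

Argument (i) builds on the control of perturbed Fokker--Planck equations through the logarithmic gradient of the solution, as in Bogachev, R\"ockner and Shaposhnikov \cite{BRS}. Such bounds diverge for a deterministic initial state, and time reversal removes the divergence. Argument (ii) is analogous to the Boltzmann--Gibbs principle \cite[Chapter 11]{KL}.

\section{Main results}

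\subsection{Setup and notation}

Throughout, $d,n,N\ge1$ and $0<D\le1$. For fixed $s>1$ and $M>0$, let
$$\F=\big\{f\in C^s(\T^d):\ 1/2\le f\le2,\ \|f-1\|_{C^s}\le M\big\}.$$
Let $L_f=\nabla\cdot(f\nabla)$, let $P_{f,t}=e^{tL_f}$, and let $p_{f,t}$ be the symmetric transition density. List the points of each frame in an independent uniformly random order. This gives an experiment equivalent to \eqref{eq:data}: a stationary Markov chain on $(\T^d)^n$ with uniform initial law and transition density
\begin{equation}\label{eq:perm}
q_{f,D}(x,y)=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\prod_{i=1}^np_{f,D}(x_i,y_{\sigma(i)}).
\end{equation}
For smooth $f$ and $h$, the Fisher information of one transition in the direction $h$ is
$$\I_f(h)=\iint\frac{\big(\partial_\varepsilon q_{f+\varepsilon h,D}|_{\varepsilon=0}\big)^2}{q_{f,D}}.$$
The scores of successive transitions are martingale differences, so the full data carry information $N\I_f(h)$.

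We write $\|\cdot\|_2$ for the $L^2$-norm and $|x-y|$ for the distance on the torus. Constants, including those in $\lesssim$ and $O(\cdot)$, never depend on $n,N,D$ or on the choice of $f\in\F$. We use two classical estimates, valid for $0<t\le1$:
\begin{align}
p_{f,t}(x,y)&\le Ct^{-d/2}e^{-c|x-y|^2/t},\label{eq:aronson}\\
|\nabla_xp_{f,t}(x,y)|+|\nabla_yp_{f,t}(x,y)|&\le Ct^{-(d+1)/2}e^{-c|x-y|^2/t}.\label{eq:grad}
\end{align}
In \eqref{eq:aronson} the constants depend only on $d$ when $1/2\le f\le2$ \cite{A}. The bound \eqref{eq:grad} is uniform over $\F$, because $L_f=f\Delta+\nabla f\cdot\nabla$ has uniformly H\"older coefficients \cite[Chapters 1 and 9]{F}. Both pass from $\R^d$ to $\T^d$ by periodization.

\subsection{Minimax rates}

Recall the definition \eqref{eq:m} of $m$.

\begin{thm}[Lower bound]\label{thm:lower}
There is $c=c(d,s,M)>0$ such that, for all $n,N\ge1$ and $0<D\le1$,
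$$\inf_{\widehat f}\sup_{f\in\F}\E_f\|\widehat f-f\|_2^2\ge c\,(Nm)^{-2s/(2s+d)},$$
where $\widehat f$ ranges over all estimators based on \eqref{eq:data}.
\end{thm}

We match this bound in the following regime.

\begin{assumption*}[Sampling regime]
The parameters $n,N,D$ vary in such a way that
\begin{equation}\label{eq:regime}
m\to\infty,\qquad N(\log m)^{1+2s/d}=o(m^{2s/d}).
\end{equation}
\end{assumption*}

This places no restriction on $nD^{d/2}$, and it allows $N=1$. When $n\ge D^{-d/2}$ and $D\to0$, it holds for $N\le D^{-s+\varepsilon}$, and in particular on every fixed time horizon.

Put $K=\lceil(Nm)^{1/(2s+d)}\rceil$. Let $V_K$ be the space of real trigonometric polynomials with frequencies $|k|\le K$. Define the filter
$$A(y)=\frac1{|\Lambda|}\sum_{k\in\Lambda}\cos(2\pi k\cdot y),\qquad\Lambda=\{k\in\Z^d:\ 1\le2\pi|k|\sqrt D\le2\}.$$
Write $A_x=A(\cdot-x)$ and $\Phi_g(x)=P_{g,D}A_x(x)$. To a particle at $x$ in frame $j-1$ we attach the response $\int A_x\,d\mu_j$. Its own successor contributes $\Phi_f(x)$ on average, and the other particles contribute centred noise. For $g\in\F$ and $\varphi\in V_K$, set
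$$U_g(\varphi)=\frac1{nN}\sum_{j=1}^N\int\varphi(x)\Big(\int A_x\,d\mu_j-\Phi_g(x)\Big)\mu_{j-1}(dx),\qquad
\|U_g\|=\sup_{\varphi\in V_K,\,\|\varphi\|_2\le1}|U_g(\varphi)|.$$
Our estimator is any measurable $\widehat f\in\F$ such that
\begin{equation}\label{eq:estimator}
\|U_{\widehat f}\|\le\inf_{g\in\F}\|U_g\|+K^{-s}.
\end{equation}
The criterion is continuous in $g$ for the supremum norm by Lemma \ref{lem:linear}, so $\widehat f$ can be chosen from a countable dense subset of $\F$.

\begin{thm}[Upper bound]\label{thm:upper}
Under \eqref{eq:regime}, the estimator \eqref{eq:estimator} satisfies
$$\sup_{f\in\F}\E_f\|\widehat f-f\|_2^2=O\big((Nm)^{-2s/(2s+d)}\big).$$
Hence $(Nm)^{-s/(2s+d)}$ is the minimax rate.
\end{thm}

\subsection{The exact information in a dense system}

Now let $f\equiv\theta=e^\tau$. Let $S_j$ be the score for $\tau$ of the $j$th transition, computed from \eqref{eq:perm}, and let $\I=\E S_1^2$. For $k\in\Z^d\setminus\{0\}$, put
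$$\rho_k=e^{-4\pi^2|k|^2\theta D},\qquad
\widehat\mu_j(k)=\frac1{\sqrt n}\int e^{2\pi\mathrm ik\cdot x}\mu_j(dx),\qquad
Y^\pm_{j,k}=\tfrac12\big|\widehat\mu_j(k)\pm\widehat\mu_{j-1}(k)\big|^2.$$
Then $\E Y^\pm_{j,k}=1\pm\rho_k$. Treating the Fourier modes as Gaussian leads to the Whittle log-likelihood
$$\mathcal L_j(\tau)=-\frac12\sum_{k\ne0}\sum_\pm\Big[\log(1\pm\rho_k)+\Big(\frac1{1\pm\rho_k}-1\Big)Y^\pm_{j,k}\Big].$$
Let $\widehat\tau$ maximize $\sum_{j=1}^N\mathcal L_j$ over $[-\log2,\log2]$.

\begin{thm}[Exact saturation]\label{thm:sharp}
Fix $\theta\in(1/2,2)$. Let $D\to0$ and $nD^{d/2}\to\infty$, with $N\ge1$ arbitrary. Then:
\begin{itemize}
\item[(i)] $\I\sim c_d(8\pi\theta D)^{-d/2}$, where $c_d=\frac{d(d+2)}{16}\big(2\zeta(\frac d2+1)-\zeta(\frac d2+2)\big)$ and $\zeta$ is the Riemann zeta function;
\item[(ii)] $\E\big(S_1-\mathcal L_1'(\tau)\big)^2=o(\I)$;
\item[(iii)] $\sqrt{N\I}\,(\widehat\tau-\tau)=(N\I)^{-1/2}\sum_{j=1}^NS_j+o_\PP(1)$.
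\end{itemize}
\end{thm}

Part (iii) says that $\widehat\tau$ is first-order efficient for the exact likelihood \eqref{eq:perm}. An observed Brownian increment carries information $d/2$ about $\tau$. A dense system is therefore worth $(2c_d/d)(8\pi\theta D)^{-d/2}$ tracked particles. In the plane this is about $1.044$ particles for each area $8\pi\theta D$.

\section{A general information inequality}\label{sec:general}

Theorem \ref{thm:lower} is deduced from a statement that does not involve particles. Let $\varpi$ be a smooth positive probability density on a torus $\T^r$. Let $a_\vartheta(x)$ be a symmetric positive definite matrix, smooth in $x\in\T^r$ and in a parameter $\vartheta$ from an open subset of $\R^J$. Consider the reversible generator
$$\mathcal A_\vartheta=\varpi^{-1}\nabla\cdot(\varpi a_\vartheta\nabla).$$
Let $\Gamma$ be a group of coordinate permutations that preserves $\varpi$ and commutes with every $\mathcal A_\vartheta$. If $k_t$ is the transition density with respect to $\varpi$, set
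$$q_t(x,y)=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}k_t(x,\sigma y),\qquad H(t)=\iint q_t\log q_t\,d\varpi\,d\varpi.$$
Thus $H(t)$ is the mutual information between the $\Gamma$-orbits of the stationary process at times $0$ and $t$. Write $\partial_j=\partial/\partial\vartheta_j$.

\begin{thm}[Information inequality]\label{thm:general}
Suppose that, at a given $\vartheta$,
$$\sum_{j=1}^J(\partial_ja)\,a^{-1}(\partial_ja)\le\kappa^2a$$
everywhere on $\T^r$, in the sense of quadratic forms. Then for every $t>0$,
$$\sum_{j=1}^J\iint\frac{(\partial_jq_t)^2}{q_t}\,d\varpi\,d\varpi\le2\kappa^2\big(H(t/2)-H(t)\big).$$
\end{thm}

The constant involves neither the dimension nor any spatial derivative of the coefficients. It is close to optimal. For Brownian motion on the circle with $a_\vartheta=e^\vartheta$, the two sides tend to $1/2$ and $\log2$ as $t\to0$.

To include interactions, let $W$ be a smooth even function on $\T^d$ with mean zero and non-negative Fourier coefficients. The \emph{interacting model} is the stationary diffusion on $(\T^d)^n$ with
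\begin{equation}\label{eq:interact}
a(x)=\mathrm{diag}\big(f(x_1)I_d,\dots,f(x_n)I_d\big),\qquad\varpi\propto e^{-\mathcal E},\qquad\mathcal E(x)=\frac1{2n}\sum_{i,i'}W(x_i-x_{i'}).
\end{equation}
For $W=0$ this is \eqref{eq:sde}. Let $\I^W_f(h)$ be the information in two of its frames.

\begin{thm}[Saturation]\label{thm:saturation}
Let $f,h_1,\dots,h_J$ be smooth, with $1/2\le f\le2$. With $C$ depending only on $d$,
\begin{align}
\sum_j\I_f(h_j)&\le C\,m\,\Big\|\sum_jh_j^2\Big\|_\infty,\label{eq:sat}\\
\sum_j\I^W_f(h_j)&\le C\big(D^{-d/2}+W(0)+D|\Delta W(0)|\big)\Big\|\sum_jh_j^2\Big\|_\infty.\label{eq:satW}
\end{align}
\end{thm}

\section{Discussion and generalizations}

\subsection{Interacting particles}

The proof of Theorem \ref{thm:lower} uses the model only through \eqref{eq:sat} and the Markov property. By \eqref{eq:satW}, the lower bound also holds in the interacting model, with $m$ replaced by $D^{-d/2}+W(0)+D|\Delta W(0)|$. For example, let the non-constant Fourier coefficients of $W$ be $w(\varepsilon k)$, where $w\ge0$ is a fixed even Schwartz function and $\sqrt D\le\varepsilon\le1$. Then this quantity is $O(D^{-d/2})$. Saturation therefore persists for interaction ranges as short as the diffusion length.

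\subsection{Scope of the results}

We prove matching upper bounds only for independent particles, and Theorem \ref{thm:upper} requires \eqref{eq:regime}. That assumption ensures that the resolution $1/K$ is coarser than the diffusion length and that each resolution cell contains many particles. We do not claim that Theorem \ref{thm:lower} is sharp outside this regime. The estimator \eqref{eq:estimator} uses $s$ and $M$, and we do not study its computation. When $nD^{d/2}$ has a finite positive limit, we obtain the minimax rate but not the exact information.

\section{Proofs of the information bounds}

\subsection{Proof of Theorem \ref{thm:general}}

Double integrals are taken against $\varpi\otimes\varpi$, and operators act on the second variable. Write $P_t=e^{t\mathcal A}$. For $t>0$, the kernel $q_t$ is symmetric, positive, and smooth in all its arguments and in $\vartheta$. It is $\Gamma$-invariant in each variable and satisfies the Chapman--Kolmogorov equation. Differentiating $q_t(x,y)=\int q_{t/2}(x,z)q_{t/2}(z,y)\,d\varpi(z)$ gives
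\begin{equation}\label{eq:split}
\partial_jq_t(x,y)=R_j(x,y)+R_j(y,x),\qquad R_j(x,\cdot)=(\partial_jP_{t/2})\,q_{t/2}(x,\cdot).
\end{equation}
By Duhamel's formula,
$$R_j=\int_{t/2}^tP_{t-u}(\partial_j\mathcal A)q_u\,du.$$
Put $\phi_j=R_j/q_t$, $\phi_{j,u}=P_{t-u}\phi_j$ and $\mathcal R=\sum_j\iint R_j^2/q_t$. Self-adjointness and integration by parts give
\begin{equation}\label{eq:R}
\mathcal R=\sum_j\iint R_j\phi_j=-\sum_j\int_{t/2}^t\iint\nabla\phi_{j,u}\cdot(\partial_ja)\nabla q_u\,du.
\end{equation}
Since $\partial_uq_u=\mathcal Aq_u$ and $\partial_u\phi_{j,u}=-\mathcal A\phi_{j,u}$, we have
$$\frac d{du}\iint q_u\phi_{j,u}^2=2\iint q_u\,\nabla\phi_{j,u}\cdot a\nabla\phi_{j,u},\qquad
H'(u)=-\iint\frac{\nabla q_u\cdot a\nabla q_u}{q_u}.$$
The first identity implies
$$\sum_j\int_{t/2}^t\iint q_u\,|a^{1/2}\nabla\phi_{j,u}|^2\,du\le\frac{\mathcal R}2.$$
The second identity and the hypothesis imply
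$$\sum_j\int_{t/2}^t\iint\frac{|a^{-1/2}(\partial_ja)\nabla q_u|^2}{q_u}\,du\le\kappa^2\big(H(t/2)-H(t)\big).$$
The Cauchy--Schwarz inequality in \eqref{eq:R} now yields $\mathcal R\le\frac12\kappa^2(H(t/2)-H(t))$. By \eqref{eq:split} and the symmetry of $q_t$, the sum of the Fisher informations is at most $4\mathcal R$. \qed

\subsection{Proof of Theorem \ref{thm:saturation}}

Apply Theorem \ref{thm:general} to \eqref{eq:interact}, with $f$ replaced by $f+\sum_j\vartheta_jh_j$, at $\vartheta=0$. Take $\Gamma=\mathfrak S_n$ and $t=D$. The hypothesis holds with $\kappa^2=4\|\sum_jh_j^2\|_\infty$, so it remains to bound the mutual information.

\medskip
\noindent\textit{Step 1: A bound independent of $n$.} Let $W=0$, and let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-L_f$. The function $q_{f,t}$ is the kernel of $P_{f,t}^{\otimes n}$ composed with the projection onto symmetric functions. Its Hilbert--Schmidt norm is therefore given by the formula of \cite{BH,JWX}:
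$$\iint q_{f,D/2}^2=\sum_{0\le l_1\le\dots\le l_n}e^{-D(\lambda_{l_1}+\dots+\lambda_{l_n})}\le\prod_{l\ge1}\frac1{1-e^{-D\lambda_l}}.$$
By the min-max principle, the $\lambda_l$ dominate the eigenvalues of $-\Delta/2$. Hence
\begin{equation}\label{eq:second}
\log\iint q_{f,D/2}^2\le-\sum_{k\in\Z^d\setminus\{0\}}\log\big(1-e^{-2\pi^2D|k|^2}\big)\le-\int_{\R^d}\log\big(1-e^{-cD|x|^2}\big)dx=CD^{-d/2}.
\end{equation}
Here we used that $|x|\le(1+\sqrt d)|k|$ on the unit cube centred at $k\ne0$. By Jensen's inequality, $H(D/2)$ is at most the left side of \eqref{eq:second}. Since $H(D)\ge0$, this proves \eqref{eq:sat} with $D^{-d/2}$ in place of $m$.

\medskip
\noindent\textit{Step 2: A bound independent of $D$.} Revealing the labels can only increase the Fisher information, and it then equals $n$ times that of one particle. For one particle, \eqref{eq:aronson} gives $H(D/2)\le-\frac d2\log D+C$. The relative entropy of $p_{f,D}(x,\cdot)$ with respect to the density proportional to $e^{-|x-y|^2/D}$ is non-negative. Using \eqref{eq:aronson} again, we obtain
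$$H(D)\ge-\tfrac d2\log(\pi D)-D^{-1}\E|X_D-X_0|^2\ge-\tfrac d2\log D-C.$$
Thus $H(D/2)-H(D)\le C$. This proves \eqref{eq:sat} with $n$ in place of $m$, and hence \eqref{eq:sat} itself.

\medskip
\noindent\textit{Step 3: Interactions.} The energy $\mathcal E$ is non-negative and has Lebesgue mean $W(0)/2$. Jensen's inequality for the normalizing constant gives $\log\varpi\le W(0)/2$. The Fourier coefficients of $\Delta W$ are non-positive, so
$$\Delta\mathcal E=\frac1n\sum_{i,i'}\Delta W(x_i-x_{i'})-\Delta W(0)\le|\Delta W(0)|.$$
Integration by parts gives $\int|\nabla\mathcal E|^2d\varpi=\int\Delta\mathcal E\,d\varpi\le|\Delta W(0)|$.

Let $Q$ and $Q_0$ be the laws of two randomly ordered frames at lag $D/2$, with and without interaction. The two diffusions have the same diffusion matrix, and their drifts differ by $a\nabla\mathcal E$. Girsanov's theorem and data processing give
$$\KL(Q\|Q_0)\le W(0)/2+D|\Delta W(0)|/4.$$
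Mutual information is at most the relative entropy with respect to any product measure. Therefore
$$H(D/2)\le\KL(Q\|Q_0)+\E_Q\log q_{f,D/2}\le2\KL(Q\|Q_0)+\log\iint q_{f,D/2}^2,$$
where $q_{f,D/2}$ is the Lebesgue density of $Q_0$. The last step is the entropy inequality $\E_Q\psi\le\KL(Q\|Q_0)+\log\E_{Q_0}e^\psi$. Together with \eqref{eq:second}, this proves \eqref{eq:satW}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Fix a non-zero $\psi\in C_c^\infty((0,1)^d)$ with $|\psi|\le1$. Let $h_1,\dots,h_J$, with $J=K^d$, be the translates of $\psi(K\cdot)$ by the points of $K^{-1}\Z^d/\Z^d$. Their supports are disjoint, so $\sum_jh_j^2\le1$. For a small $\delta=\delta(d,s,M)$, the function $f_\vartheta=1+\sum_j\vartheta_jh_j$ lies in $\F$ whenever $\max_j|\vartheta_j|\le b:=\delta K^{-s}$.

Give the $\vartheta_j$ independent priors with density $b^{-1}\cos^2(\pi\vartheta_j/(2b))$ on $[-b,b]$. This density has Fisher information $\pi^2/b^2$. Given $\widehat f$, put $\widehat\vartheta_j=\langle\widehat f-1,h_j\rangle/\|h_j\|_2^2$. The likelihood is smooth and positive, so the van Trees inequality \cite{GL} applies to each coordinate:
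$$\E(\widehat\vartheta_j-\vartheta_j)^2\ge\big(N\,\E\,\I_{f_\vartheta}(h_j)+\pi^2/b^2\big)^{-1}.$$
These expectations include the prior. Bessel's inequality, the convexity of $x\mapsto1/x$ and \eqref{eq:sat} now give
$$\E\|\widehat f-f_\vartheta\|_2^2\ge\frac{\|\psi\|_2^2}J\sum_j\E(\widehat\vartheta_j-\vartheta_j)^2\ge\frac{\|\psi\|_2^2}{CNmK^{-d}+\pi^2\delta^{-2}K^{2s}}.$$
The choice of $K$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:upper}: estimation without tracking}

Assumption \eqref{eq:regime} implies $mK^{-d}/\log(Nm)\to\infty$. Consequently
\begin{equation}\label{eq:conseq}
K\sqrt D\to0,\qquad nK^{-d}/\log(Nm)\to\infty,\qquad|\Lambda|\asymp D^{-d/2}.
\end{equation}
All statements in this section are meant for sufficiently late terms of the sequence $(n,N,D)$.

\subsection{The stochastic error}

\begin{lem}\label{lem:noise}
Uniformly in $f\in\F$, we have $\E_f\|U_f\|^2\lesssim K^d/(Nm)$.
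\end{lem}

\begin{proof}
Since $\dim V_K\lesssim K^d$, it suffices to show that $\E_fU_f(\varphi)^2\lesssim1/(Nm)$ for $\varphi\in V_K$ with $\|\varphi\|_2=1$. Put $b(x,y)=\varphi(x)A(y-x)$ and $Z_{ii'}=\sum_{j=1}^Nb(X^i_{(j-1)D},X^{i'}_{jD})$. Then
$$nNU_f(\varphi)=\sum_{i,j}\varphi(X^i_{(j-1)D})\big(A(X^i_{jD}-X^i_{(j-1)D})-\Phi_f(X^i_{(j-1)D})\big)+\sum_{i\ne i'}Z_{ii'}.$$
The terms of the first sum are orthogonal, by the Markov property and independence. Since $|A|\le1$, that sum has second moment at most $nN$.

Let $\Pi$ be the Fourier projection onto $\{k:2\pi|k|\sqrt D\ge1/2\}$. By \eqref{eq:conseq}, $b=(\Pi\otimes\Pi)b$. In particular, $b$ has mean zero in each variable. Hence $Z_{ii'}$ and $Z_{ll'}$ are orthogonal unless $\{i,i'\}=\{l,l'\}$, and the second sum has second moment at most $2n^2\E Z_{12}^2$.

For $v\in L^2$, the spectral theorem gives
$$\|\Pi P_{f,t}v\|_2^2\le4D\|\nabla P_{f,t}v\|_2^2\le8D\langle-L_fP_{f,t}v,P_{f,t}v\rangle\lesssim(D/t)\|v\|_2^2.$$
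Thus $\|\Pi P_{f,lD}\Pi\|=\|\Pi P_{f,lD/2}\|^2\lesssim1/l$ for $l\ge1$. The pairs $(X^1_{(j-1)D},X^2_{jD})$ form a stationary Markov chain with transition operator $P_{f,D}\otimes P_{f,D}$. Therefore
$$\E Z_{12}^2\le2N\sum_{l\ge0}\big|\big\langle b,(P_{f,lD}\otimes P_{f,lD})b\big\rangle\big|\lesssim N\|b\|_2^2\Big(1+\sum_{l\ge1}l^{-2}\Big).$$
Finally, $\|b\|_2^2=\|A\|_2^2=1/|\Lambda|$. We conclude that $\E_fU_f(\varphi)^2\lesssim(nN)^{-1}+D^{d/2}/N$.
\end{proof}

\subsection{Stability of the regression function}

The next lemma is an exact identity for differences of regression functions. The Gaussian small-time approximation enters only to bound the mass of its kernel, so it creates no bias.

\begin{lem}\label{lem:linear}
For $f,g\in\F$ there is a kernel $G$ such that, for all $x$,
$$\Phi_g(x)-\Phi_f(x)=\int G(x,z)(f-g)(z)\,dz$$
and
\begin{equation}\label{eq:G}
\int|G(x,z)|\Big(1+\frac{|x-z|}{\sqrt D}\Big)^{d+1}dz\le C,\qquad\int G(x,z)\,dz\ge c>0.
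\end{equation}
\end{lem}

\begin{proof}
Duhamel's formula and integration by parts give the identity with
$$G(x,z)=\int_0^D\nabla_zp_{f,u}(x,z)\cdot\nabla(P_{g,D-u}A_x)(z)\,du.$$
By \eqref{eq:grad} and $|A|\le1$, the first integral in \eqref{eq:G} is at most $C\int_0^Du^{-1/2}(D-u)^{-1/2}du=C\pi$.

A second integration by parts gives
\begin{equation}\label{eq:mass}
\int G(x,z)g(z)\,dz=\int_0^DP_{f,u}P_{g,D-u}(-L_gA_x)(x)\,du.
\end{equation}
Here
$$-L_gA_x(y)=\frac{g(x)}{|\Lambda|}\sum_{k\in\Lambda}|2\pi k|^2\cos\big(2\pi k\cdot(y-x)\big)+O\big(D^{-1}|y-x|+D^{-1/2}\big).$$
The operator $P_{f,u}P_{g,D-u}$ runs \eqref{eq:sde} with diffusivity $f$ for time $u$, and then with diffusivity $g$ for time $D-u$. The drifts are bounded and the diffusion coefficients are Lipschitz. By It\^o's isometry, the displacement from $x$, lifted to $\R^d$, is within $O(D)$ in $L^2$ of a centred Gaussian vector with covariance $2vI_d$, where $v=uf(x)+(D-u)g(x)\le2D$. Each cosine therefore has expectation
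$$e^{-|2\pi k|^2v}+O(\sqrt D)\ge e^{-8}-O(\sqrt D).$$
It follows that \eqref{eq:mass} is at least $e^{-8}/2-O(\sqrt D)$. By the first bound in \eqref{eq:G}, the left side of \eqref{eq:mass} equals $g(x)\int G(x,z)\,dz+O(\sqrt D)$. This proves the second bound.
\end{proof}

\subsection{Conclusion}

Let $\nu=(nN)^{-1}\sum_{j=0}^{N-1}\mu_j$, and let $\|\cdot\|_\nu$ be the norm of $L^2(\nu)$. For $\varphi\in V_K$, define the Peetre maximal function of its gradient by
$$\varphi^*(x)=\sup_z|\nabla\varphi(z)|\,(1+K|x-z|)^{-d}.$$
The following lemma is proved in the Appendix.

\begin{lem}\label{lem:design}
There is an event $\mathcal B$ with $\sup_{f\in\F}\PP_f(\mathcal B^c)=o(1/(Nm))$ on which, for all $\varphi\in V_K$,
$$\tfrac12\|\varphi\|_2\le\|\varphi\|_\nu\le2\|\varphi\|_2,\qquad\|\varphi^*\|_\nu\lesssim K\|\varphi\|_2.$$
\end{lem}

Let $f,g\in\F$. By Jackson's theorem there is $\varphi\in V_K$ with $\|f-g-\varphi\|_\infty\lesssim K^{-s}$. Since $K\sqrt D\le1$,
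$$|\varphi(z)-\varphi(x)|\le\sqrt D\,\big(1+|x-z|/\sqrt D\big)^{d+1}\varphi^*(x).$$
Lemma \ref{lem:linear} therefore gives
$$\Phi_g(x)-\Phi_f(x)=\varphi(x)\int G(x,z)\,dz+O\big(K^{-s}+\sqrt D\,\varphi^*(x)\big).$$
On $\mathcal B$, it follows that
$$U_f(\varphi)-U_g(\varphi)=\int\varphi\,(\Phi_g-\Phi_f)\,d\nu\ge\frac c4\|\varphi\|_2^2-C\|\varphi\|_2\big(K^{-s}+K\sqrt D\,\|\varphi\|_2\big).$$
Since $K\sqrt D\to0$, we obtain $\|f-g\|_2\lesssim\|U_f\|+\|U_g\|+K^{-s}$ on $\mathcal B$, simultaneously for all $g\in\F$. Take $g=\widehat f$ and use \eqref{eq:estimator} and Lemma \ref{lem:noise}. Since $\F$ is bounded,
$$\E_f\|\widehat f-f\|_2^2\lesssim\frac{K^d}{Nm}+K^{-2s}+\PP_f(\mathcal B^c)\lesssim(Nm)^{-2s/(2s+d)}.$$
This proves Theorem \ref{thm:upper}. \qed

\section{Proof of Theorem \ref{thm:sharp}: the exact information}

\subsection{Exchanging endpoints}

Multiply all lengths by $\ell=(2\theta D)^{-1/2}$. The torus then has side $\ell\to\infty$, the particle density $n/\ell^d$ tends to infinity, and displacements have the standard Gaussian density $\gamma$.

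Describe one transition of a particle by $\omega=(x,y)\in\R^{2d}$. Write $z=y-x$ for its displacement and $\xi=(x+y)/2$ for its midpoint, and put $d\omega=\gamma(z)\,dx\,dy=\gamma(z)\,d\xi\,dz$. The transitions $\omega_1,\dots,\omega_n$ are i.i.d., with $x_i$ uniform on $[0,\ell)^d$ and $z_i\sim\gamma$ independent of $x_i$. Let $\G$ be generated by the two unordered frames $\{x_i\}$ and $\{y_i\}$, taken modulo $\ell$. The observed score is the conditional mean of the complete score:
\begin{equation}\label{eq:score}
S_1=\E[T\mid\G],\qquad T=\sum_{i=1}^n\frac{|z_i|^2-d}2.
\end{equation}

A \emph{kernel of order $r$} is a function $F(\omega_1,\dots,\omega_r)$ that is invariant under a common translation of all the points. Its norm is defined by
$$\|F\|^2=\int F^2\,d\omega_1\cdots d\omega_{r-1}\,\gamma(z_r)\,dz_r,\qquad\xi_r=0.$$
Call $F$ \emph{regular} if it is bounded by a polynomial in the $z_i$ times $\exp(-c\sum_i|\xi_i-\xi_r|^2)$ for some $c>0$. For regular $F$, let $F^\ell$ be the sum of $F$ over all separate translations of $\omega_1,\dots,\omega_{r-1}$ by $\ell\Z^d$.

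Let $\E_i$ denote expectation over $\omega_i$. Then $\E_iF^\ell=\ell^{-d}(\int F\,d\omega_i)^\ell$. Moreover $\ell^{d(r-1)}\E(F^\ell)^2\to\|F\|^2$, because the Gaussian decay makes the cross terms of the periodization negligible. Define the degenerate $U$-statistic
$$\Sigma_r(F)=\sum_{i_1,\dots,i_r\text{ distinct}}F^\circ(\omega_{i_1},\dots,\omega_{i_r}),\qquad F^\circ=\prod_{i=1}^r(1-\E_i)F^\ell.$$
Terms with different index sets are orthogonal, so for a fixed regular $F$,
\begin{equation}\label{eq:ustat}
\E\,\Sigma_r(F)^2\le r!\,n^r\ell^{-d(r-1)}\big(\|F\|^2+o(1)\big).
\end{equation}

Call $F$ \emph{alternating} if $F\gamma(z_1)\gamma(z_2)$ changes sign when $y_1$ and $y_2$ are exchanged, and also when $x_1$ and $x_2$ are exchanged. Such a kernel is symmetric in $\omega_1,\omega_2$.

\begin{lem}\label{lem:null}
If $F$ is regular and alternating, then $\E[F^\ell(\omega_1,\dots,\omega_r)\mid\G]=0$.
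\end{lem}

\begin{proof}
Let $\Psi$ be a bounded function of the frames, and condition on $\omega_{r+1},\dots,\omega_n$. Unfolding the periodization shows that the conditional expectation of $F^\ell\Psi$ equals
$$\ell^{-dr}\int\mathbf 1_{\{x_r\in[0,\ell)^d\}}\,F\,\Psi\prod_{i=1}^r\gamma(z_i)\,dx_i\,dy_i.$$
Exchanging $y_1$ and $y_2$ preserves $\Psi$ and the domain, and reverses the sign of the integrand.
\end{proof}

\subsection{The upper bound on the information}

For $p\in\R^d\setminus\{0\}$, put
$$\rho=e^{-|p|^2/2},\qquad\dot\rho=-\tfrac12|p|^2\rho,\qquad
\iota(p)=\frac12\sum_\pm\frac{\dot\rho^2}{(1\pm\rho)^2}=\frac{|p|^4}4\sum_{l\ge1}(2l-1)e^{-l|p|^2}.$$
The function $\iota$ is bounded and has Gaussian decay. Since $\int|p|^4e^{-l|p|^2}dp=(\pi/l)^{d/2}d(d+2)/(4l^2)$,
\begin{equation}\label{eq:J}
\mathcal J:=(2\pi)^{-d}\int\iota(p)\,dp=(4\pi)^{-d/2}c_d.
\end{equation}

\begin{lem}\label{lem:limsup}
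We have $\limsup\ell^{-d}\I\le\mathcal J$.
\end{lem}

\begin{proof}
\textit{Step 1: Replacing the score by a sum over pairs.} Consider the regular kernel
$$F(\omega_1,\omega_2)=\pi^{-d/2}e^{-|\xi_1-\xi_2|^2}\Big(\tfrac12|z_1-z_2|^2-2|\xi_1-\xi_2|^2\Big).$$
Put $u=x_1-x_2$, $v=y_1-y_2$ and $w=(z_1+z_2)/2$. Then $\xi_1-\xi_2=(u+v)/2$ and $z_1-z_2=v-u$, so
\begin{equation}\label{eq:uvw}
F\gamma(z_1)\gamma(z_2)=-2(u\cdot v)\,\gamma(u)\gamma(v)\,\pi^{-d/2}e^{-|w|^2}.
\end{equation}
Each exchange reverses one of $u,v$ and fixes the other two variables. Hence $F$ is alternating. Direct integration gives $\int F\,d\omega_2=(|z_1|^2-d)/2$, and therefore
$$\sum_{i\ne i'}F^\ell(\omega_i,\omega_{i'})=2(n-1)\ell^{-d}\,T+\Sigma_2(F).$$
By \eqref{eq:score} and Lemma \ref{lem:null},
\begin{equation}\label{eq:S2}
S_1=-\alpha\,\E[\Sigma_2(F)\mid\G],\qquad\alpha=\frac{\ell^d}{2(n-1)}.
\end{equation}

\medskip
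\noindent\textit{Step 2: Subtracting sums over triples.} Let $\Theta$ be a smooth alternating kernel of order $3$, compactly supported modulo translations. Put $\overline\Theta(\omega_1,\omega_3)=\int\Theta\,d\omega_2$. The kernel $\int\Theta\,d\omega_3$ is also alternating, so $(1-\E_3)\Theta^\ell$ has zero conditional mean given $\G$. Antisymmetry gives $\E_1\E_2\Theta^\ell=0$, and hence
$$(1-\E_3)\Theta^\ell=\Theta^\circ+\ell^{-d}\big(\overline\Theta{}^\circ(\omega_1,\omega_3)+\overline\Theta{}^\circ(\omega_2,\omega_3)\big).$$
Summing over distinct triples, we find
$$\E[\Sigma_2(\overline\Theta)\mid\G]=-\frac{\ell^d}{2(n-2)}\,\E[\Sigma_3(\Theta)\mid\G].$$
By \eqref{eq:ustat}, the second moment of $\alpha\,\E[\Sigma_2(\overline\Theta)\mid\G]$ is $O(\ell^{2d}/n)=o(\ell^d)$.

The statistic $\Sigma_2$ depends only on the symmetric part of a kernel. Up to this error, we may therefore replace $F$ in \eqref{eq:S2} by $F-\Sym\overline\Theta$. Conditional Jensen's inequality and \eqref{eq:ustat} then give
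\begin{equation}\label{eq:variational}
\limsup\ell^{-d}\I\le\tfrac12\inf_\Theta\|F-\Sym\overline\Theta\|^2=\tfrac12\|F_*\|^2.
\end{equation}
Here $F_*$ is the projection of $F$, in the Hilbert space of symmetric kernels of order $2$, onto the orthogonal complement of all the $\Sym\overline\Theta$.

\medskip
\noindent\textit{Step 3: The form of $F_*$.} Being symmetric, $F_*$ is orthogonal to every $\overline\Theta$. Fix its second argument to have midpoint $0$ and displacement $z'$, and write $\phi(x,y)$ for the resulting function of the first argument. At $\xi_3=0$, the product $\Theta\gamma(z_1)\gamma(z_2)$ can be the antisymmetrization, in the $x$'s and in the $y$'s, of any test function of $(x_1,y_1,x_2,y_2,z')$. So for almost every $z'$,
$$\phi(x_1,y_1)+\phi(x_2,y_2)=\phi(x_1,y_2)+\phi(x_2,y_1)\qquad\text{almost everywhere}.$$
Thus $\phi$ is a function of $x$ plus a function of $y$, and its mixed derivatives $\partial_{x^a}\partial_{y^b}\phi$ vanish as distributions.

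In the coordinates $(\xi,z)$ we have $\partial_x=\frac12\partial_\xi-\partial_z$ and $\partial_y=\frac12\partial_\xi+\partial_z$. Let $\widehat\phi(p,z)$ be the $L^2$-Fourier transform in $\xi$, and put $\psi(z)=e^{\mathrm ip\cdot z/2}\widehat\phi(p,z)$. Testing against a countable dense family of functions of $z$ shows that, for almost every $p$,
$$(\partial_{z^a}-\mathrm ip_a)\,\partial_{z^b}\psi=0,\qquad1\le a,b\le d.$$
Hence $\nabla\psi=\beta e^{\mathrm ip\cdot z}$ for a constant vector $\beta$. Equality of mixed derivatives forces $\beta$ to be parallel to $p$. It follows that $\widehat\phi(p,\cdot)$ lies in
$$E_p=\mathrm{span}\{e^{\mathrm ip\cdot z/2},e^{-\mathrm ip\cdot z/2}\}\subset L^2(\gamma).$$
By symmetry of $F_*$, the same holds in the variable $z'$. So the Fourier transform $\widehat F_*(p)$ in the difference of the midpoints lies in $E_p\otimes E_p$ for almost every $p$. Let $\Pi_p$ be the orthogonal projection onto this space. Since $\|F_*\|^2=\langle F,F_*\rangle$, Plancherel's theorem and the Cauchy--Schwarz inequality give
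\begin{equation}\label{eq:plancherel}
\|F_*\|^2\le(2\pi)^{-d}\int\|\Pi_p\widehat F(p)\|^2_{L^2(\gamma\otimes\gamma)}\,dp.
\end{equation}

\medskip
\noindent\textit{Step 4: Computing the projection.} Put
\begin{equation}\label{eq:modes}
e_{p,\pm}(\omega)=e^{\mathrm ip\cdot y}\pm e^{\mathrm ip\cdot x}.
\end{equation}
At $\xi=0$, these two functions form an orthogonal basis of $E_p$, with squared norms $2(1\pm\rho)$. The change of variables from $(\xi_1-\xi_2,z_1,z_2)$ to $(u,v,w)$ has Jacobian one. By \eqref{eq:uvw}, the integrals of $F$ against $e^{\mathrm ip\cdot(x_1-x_2)}$ and $e^{\mathrm ip\cdot(y_1-y_2)}$ vanish. Since $y_1-x_2$ and $x_1-y_2$ equal $(u+v)/2\pm w$, the integrals against $e^{\mathrm ip\cdot(y_1-x_2)}$ and $e^{\mathrm ip\cdot(x_1-y_2)}$ both equal $|p|^2\rho/2=-\dot\rho$.

For signs $\epsilon,\epsilon'\in\{\pm1\}$, the integral of $F$ against $e_{p,\epsilon}(\omega_1)\overline{e_{p,\epsilon'}(\omega_2)}$ is therefore $-(\epsilon+\epsilon')\dot\rho$. Hence
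$$\|\Pi_p\widehat F(p)\|^2=\sum_\pm\frac{4\dot\rho^2}{4(1\pm\rho)^2}=2\iota(p).$$
Together with \eqref{eq:variational} and \eqref{eq:plancherel}, this proves the lemma.
\end{proof}

\subsection{Proof of parts (i) and (ii)}

Index the Fourier modes by $p=2\pi k/\ell\ne0$, so that $\rho_k=\rho(p)$ and $\partial_\tau\rho_k=\dot\rho(p)$. Consider real coefficients $b_{p,\pm}$ that are even in $p$ and satisfy
\begin{equation}\label{eq:coeff}
|b_{p,+}|+|p|^2|b_{p,-}|\lesssim e^{-c|p|^2}.
\end{equation}
Then
$$\sum_{p,\pm}b_{p,\pm}Y^\pm_{1,p}=\frac1n\sum_{i,i'}Q(\omega_i,\omega_{i'}),\qquad
Q(\omega,\omega')=\frac12\sum_{p,\pm}b_{p,\pm}\,e_{p,\pm}(\omega)\overline{e_{p,\pm}(\omega')}.$$
The functions \eqref{eq:modes} are centred and mutually orthogonal, and $Q$ is real and symmetric. The sum over $i\ne i'$ is thus a degenerate $U$-statistic, orthogonal to the diagonal terms. On the diagonal, $|e_{p,-}|\le|p||z|$ and \eqref{eq:coeff} give $|Q(\omega,\omega)|\lesssim\ell^d(1+|z|^2)$. Consequently
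\begin{equation}\label{eq:quadvar}
\Var\Big(\sum_{p,\pm}b_{p,\pm}Y^\pm_{1,p}\Big)=2\Big(1-\frac1n\Big)\sum_{p,\pm}b_{p,\pm}^2(1\pm\rho)^2+O\Big(\frac{\ell^{2d}}n\Big)=O(\ell^d).
\end{equation}

The Whittle score is
$$\mathcal L_1'(\tau)=\sum_{p,\pm}b_{p,\pm}\big(Y^\pm_{1,p}-(1\pm\rho)\big),\qquad b_{p,\pm}=\frac{\pm\dot\rho}{2(1\pm\rho)^2},$$
and these coefficients satisfy \eqref{eq:coeff}. Differentiating $\E Y^\pm_{1,p}=1\pm\rho$ in $\tau$ gives $\E[S_1Y^\pm_{1,p}]=\pm\dot\rho$. With \eqref{eq:quadvar}, we obtain
$$\E[S_1\mathcal L_1'(\tau)]=\sum_p\iota(p),\qquad\E[\mathcal L_1'(\tau)^2]=\sum_p\iota(p)+o(\ell^d).$$
The Riemann sum $\ell^{-d}\sum_p\iota(p)$ converges to $\mathcal J$. Therefore
$$0\le\E\big(S_1-\mathcal L_1'(\tau)\big)^2=\I-\ell^d\mathcal J+o(\ell^d).$$
Lemma \ref{lem:limsup} now gives both $\I\sim\ell^d\mathcal J$ and (ii). By \eqref{eq:J}, $\ell^d\mathcal J=c_d(8\pi\theta D)^{-d/2}$, which is (i).

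\subsection{Proof of part (iii)}

Given the past frames, $\widehat\mu_j(k)$ has mean $\rho_k\widehat\mu_{j-1}(k)$ and variance $1-\rho_k^2$. The conditional mean of $(Y^\pm_{j,k}-(1\pm\rho_k))/(1\pm\rho_k)^2$ is therefore $(|\widehat\mu_{j-1}(k)|^2-1)/2$ for both signs. These two terms cancel in $\mathcal L_j'(\tau)$. Thus the $\mathcal L_j'(\tau)$, like the $S_j$, are stationary martingale differences. By (ii),
\begin{equation}\label{eq:sumscore}
\E\Big(\sum_{j=1}^N\big(\mathcal L_j'(\tau)-S_j\big)\Big)^2=o(N\I).
\end{equation}

Keep $\ell$ fixed at its true value, and put $\overline{\mathcal L}(t)=N^{-1}\ell^{-d}\sum_j\mathcal L_j(t)$ for $|t|\le\log2$. The coefficients of $Y^\pm_{j,p}$ in the first three derivatives of $\mathcal L_j$ satisfy \eqref{eq:coeff} uniformly in $t$. By \eqref{eq:quadvar}, stationarity and the triangle inequality, the first three derivatives of $\overline{\mathcal L}$ have variance $O(\ell^{-d})$ uniformly in $t$ and $N$. The one-dimensional Sobolev inequality then shows that $\overline{\mathcal L}{}'$ and $\overline{\mathcal L}{}''$ are uniformly within $o_\PP(1)$ of their means. These means are Riemann sums of bounded functions with Gaussian decay, and they converge uniformly in $t$. Hence $\overline{\mathcal L}(t)-\overline{\mathcal L}(\tau)$ converges in probability, in $C^2$, to
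$$-\frac1{2(2\pi)^d}\int\sum_\pm(\eta_\pm-1-\log\eta_\pm)\,dp,\qquad\eta_\pm=\frac{1\pm e^{-|p|^2/2}}{1\pm\exp(-e^{t-\tau}|p|^2/2)}.$$
This limit has a unique maximum at $t=\tau$, where its second derivative is $-\mathcal J$. So $\widehat\tau\to\tau$ in probability. With probability tending to one, $\widehat\tau$ is an interior maximum, and Taylor's formula gives
$$0=\sum_{j=1}^N\mathcal L_j'(\tau)-(\widehat\tau-\tau)\,N\I\,\big(1+o_\PP(1)\big).$$
Together with \eqref{eq:sumscore} and $\E(\sum_jS_j)^2=N\I$, this proves (iii). \qed

\section{Appendix: proof of Lemma \ref{lem:design}}

Partition $\T^d$ into cubes $Q$ of side $(L_0K)^{-1}$, where the integer $L_0=L_0(d)$ is chosen below. Let $\mathcal B$ be the event that $1/2\le\nu(Q)/|Q|\le2$ for all $Q$. Each $\nu(Q)$ is an average of $n$ independent $[0,1]$-valued variables with mean $|Q|$. Chernoff's bound and \eqref{eq:conseq} give
$$\PP_f(\mathcal B^c)\le2(L_0K)^d\exp\big(-n(L_0K)^{-d}/8\big)=o(1/(Nm)).$$

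Let $\eta$ be a Schwartz function whose Fourier transform equals one on the unit ball, and let $\eta_K$ be the periodization of $K^d\eta(K\cdot)$. For $\varphi\in V_K$ we have $\nabla\varphi=\varphi*\nabla\eta_K$, and $|\nabla\eta_K(x)|\lesssim K^{d+1}(1+K|x|)^{-2d}$. Apply the Cauchy--Schwarz inequality and then use $1+K|x-y|\le(1+K|x-z|)(1+K|z-y|)$. This gives
$$\varphi^*(x)^2\lesssim K^{d+2}\int\varphi(y)^2(1+K|x-y|)^{-2d}\,dy,$$
so $\|\varphi^*\|_2\lesssim K\|\varphi\|_2$. On each cube, $\varphi^*$ varies by a factor of at most $(1+\sqrt d)^d$. Hence
$$\sum_Q|Q|\sup_Q(\varphi^*)^2\le CK^2\|\varphi\|_2^2,$$
with $C$ independent of $L_0$. On $\mathcal B$, this proves the bound on $\|\varphi^*\|_\nu$.

Let $\overline\varphi$ be the function equal on each cube to the Lebesgue average of $\varphi$ over that cube. Since $|\nabla\varphi|\le\varphi^*$, the last display shows that on $\mathcal B$,
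$$\|\varphi-\overline\varphi\|_2+\|\varphi-\overline\varphi\|_\nu\le CL_0^{-1}\|\varphi\|_2.$$
On the same event, $2^{-1/2}\|\overline\varphi\|_2\le\|\overline\varphi\|_\nu\le2^{1/2}\|\overline\varphi\|_2$. Taking $L_0$ large gives the comparison of norms. \qed

\end{document}
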